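\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{theorem}[Thm]{Theorem}
\newtheorem{lemma}[Thm]{Lemma}
\newtheorem{proposition}[Thm]{Proposition}
\newtheorem{corollary}[Thm]{Corollary}

\begin{document}
\sloppy
\title[The Beurling--Malliavin theorem in several variables]
{The Beurling--Malliavin theorem in several variables and differentiation invariant subspaces of $C^\infty$}
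\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Beurling--Malliavin multiplier theorem in $\RR^n$, with no symmetry assumption and with the same regularity as on the line. Let $\omega\ge0$ be a Lipschitz function, or let $\omega=\log^+|G|$ with $G$ entire of exponential type. If the logarithmic integral of $\omega$ converges along every almost radial Lipschitz curve, then $e^{-\omega}$ majorizes the Fourier transform of a nonzero function with arbitrarily small support. This gives an exact description of the Lipschitz weights for which the conclusion holds in all bi-Lipschitz coordinates. We show that curves cannot be replaced by straight lines. As an application we obtain a spectral synthesis theorem for subspaces of $C^\infty(\Omega)$, $\Omega\subset\RR^n$, invariant under partial differentiation, in which a convex body takes the place of the critical length.
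\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a convex domain in $\RR^n$. A closed subspace of $C^\infty(\Omega)$ is called {\it $D$-invariant} if it is invariant under all partial derivatives. For $n=1$ such subspaces were first studied by Aleman and Korenblum \cite{AK}. They asked whether a subspace with discrete spectrum is generated by its exponential monomials together with the functions vanishing on its residual interval $I$. Aleman, Baranov and Belov \cite{ABB} proved that it is if $|I|$ exceeds the radius of completeness of the spectrum, and that it need not be when the two numbers coincide. Another proof of the positive part is due to Abuzyarova \cite{Abu}, and the critical case was analysed by Baranov and Belov \cite{BB}.

These results depend on the theory of Beurling and Malliavin \cite{BM1,BM2}, for the following reason. The annihilator of a $D$-invariant subspace is, after the Fourier transform $\hat\varphi(z)=\varphi(e^{iz\cdot t})$, a module of entire functions with polynomial growth on the real axis. An entire function defining the spectrum may grow much faster, and it has to be brought into the module at an arbitrarily small cost in exponential type. In several variables the same difficulty appears at the first step, and the theorem which removes it has been missing. The purpose of this paper is to prove that theorem.

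We call a function $\omega:\RR^n\to[0,\infty)$ {\it admissible} if for every $\sigma>0$ there is a nonzero $\varphi\in C_0^\infty(\RR^n)$ such that
$$
\supp\varphi\subset\{|t|\le\sigma\},\qquad |\hat\varphi(x)|\le e^{-\omega(x)},\quad x\in\RR^n .
$$
Let $n=1$, and let $\omega$ be Lipschitz or equal to $\log^+|G|$, where $G$ is entire of exponential type. The multiplier theorem of Beurling and Malliavin says that $\omega$ is admissible if and only if $\int\omega(x)(1+x^2)^{-1}dx<\infty$; see \cite{BM1,Ko,MNH}.

Interest in the case $n\ge2$ has grown since Bourgain and Dyatlov \cite{BD} based the fractal uncertainty principle on this theorem. Sums of weights depending on one coordinate reduce to $n=1$ and were used by Han and Schlag \cite{HS}. Radial weights, and so all weights with a good radial majorant, were treated by Vasilyev \cite{Va} and Bergman \cite{Be}. The closest earlier result is due to Cohen \cite{Co}. He requires no symmetry and imposes a summability condition on the integrals of $\omega$ over radial segments, but he needs the symbol estimates $|\partial^\beta\omega(x)|\le C(1+|x|)^{1-|\beta|}$ for $|\beta|\le3$. These exclude the narrow peaks that make the one-dimensional theorem deep. To our knowledge the following question has remained open:

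{\it What replaces the logarithmic integral for general Lipschitz weights, and for entire functions of exponential type, in $\RR^n$?}

It turns out that one has to integrate along curves. By a {\it $\kappa$-curve} we mean a curve
$$
\gamma(r)=r\theta(r),\quad r\ge1,\qquad |\theta(r)|=1,\quad r|\theta'(r)|\le\kappa\ \text{ a.e.},
$$
where $\theta$ is Lipschitz. For small $\kappa$ such a curve is everywhere almost radial.

\begin{theorem}\label{main1}
Let $\omega$ be a nonnegative Lipschitz function on $\RR^n$, or let $\omega=\log^+|G|$, where $G$ is an entire function of exponential type in $\CC^n$. Assume that for some $\kappa>0$
\begin{equation}\label{J}
\int_1^\infty\frac{\omega(\gamma(r))}{r^2}\,dr<\infty\qquad\text{for every $\kappa$-curve }\gamma .
\end{equation}
Then $\omega$ is admissible.
\end{theorem}

For $n=1$ there are only two $\kappa$-curves, and this is the theorem of Beurling and Malliavin. The radial case is also included. More generally, \eqref{J} holds with a small $\kappa$ for $\omega(x)=\omega_0(|x|a(x/|x|))$, where $\omega_0$ is an admissible Lipschitz weight on $\RR$ and $a$ is any positive Lipschitz function on the sphere.

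We do not claim that \eqref{J} is necessary for an individual weight, and Theorem \ref{main1} does not contain Cohen's theorem. However, on the line the class of admissible Lipschitz weights is preserved by bi-Lipschitz changes of the variable, and for the class with this invariance we get a complete description in every dimension.

\begin{corollary}\label{cor}
Let $\omega\ge0$ be a Lipschitz function on $\RR^n$. The following are equivalent:

{\rm (i)} $\omega\circ\Phi$ is admissible for every bi-Lipschitz homeomorphism $\Phi$ of $\RR^n$;

{\rm (ii)} $\int_1^\infty\omega(\Phi(re_1))\,r^{-2}dr<\infty$ for every such $\Phi$.
\end{corollary}

An admissible Lipschitz weight has a finite logarithmic integral on each straight line, and one might expect the converse. The next theorem shows that it is false.

\begin{theorem}\label{main2}
There is a Lipschitz function $\omega\ge0$ on $\RR^2$ such that
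$$
\sup_\ell\int_\ell\frac{\omega(x)}{1+|x|^2}\,ds<\infty,
$$
the supremum being over all lines, but no nonzero entire function $f$ of exponential type satisfies $|f|\le e^{-\omega}$ on $\RR^2$.
\end{theorem}

We return to $D$-invariant subspaces. For an entire function $G\not\equiv0$ let $\EE(G)$ be the set of exponential polynomials $P(t)e^{i\lambda\cdot t}$ such that $P(-i\partial)(GF)(\lambda)=0$ for all entire $F$. These are the exponential polynomials carried by the zero divisor of $G$. Their closed span in $C^\infty(\Omega)$ is a $D$-invariant subspace, denoted by $L_G(\Omega)$. If $G$ is the Fourier transform of a compactly supported distribution, this subspace is described by the approximation theorem of Malgrange and H\"ormander. Theorem \ref{main1} lets us treat functions $G$ which define no convolution equation.

\begin{theorem}\label{main3}
Let $G\not\equiv0$ be an entire function of exponential type such that $\log^+|G|$ satisfies \eqref{J}. There is a compact convex set $K$ such that $\conv\supp\mu=K+\conv\supp\nu$ whenever $\mu,\nu$ are nonzero compactly supported distributions with $\hat\mu=G\hat\nu$. For every convex domain $\Omega$:

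{\rm (i)} $L_G(\Omega)\ne C^\infty(\Omega)$ if and only if $\Omega$ contains a translate of $K$;

{\rm (ii)} a function $f\in C^\infty(\Omega)$ belongs to $L_G(\Omega)$ if and only if each translate of $K$ contained in $\Omega$ has a convex neighbourhood $O\subset\Omega$ with $f|_O\in L_G(O)$.
\end{theorem}

For $n=1$ the length of $K$ is the critical length of \cite{ABB}. Part (ii) says that the $D$-invariant subspace defined by these local conditions is spanned by exponential polynomials.

As in \cite{Co}, we construct a plurisubharmonic function and then apply H\"ormander's $L^2$ theorem. Poisson extension along real lines is also taken from \cite{Co}. For a rough weight this extension has no useful regularity across the lines. Our main idea is to replace the weight by the derivative of a function $g$ which increases along all $\kappa$-curves, and which is bounded by \eqref{J}. Monotonicity gives a Harnack inequality across the lines, and an infimal convolution turns it into a bound for the Levi form. The definition of $g$ is modelled on the width function of Alberti, Cs\"ornyei and Preiss \cite{ACP}. We also add tails to the weight, in the spirit of Nazarov's lemma in \cite{MNH}. The function $|\im\sqrt{z\cdot z}|$, which we use as a barrier, comes from the radial theory (cf.\ \cite{Be}).
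\smallskip

\textbf{Organization of the paper.} In Section \ref{s2} we derive Theorem \ref{main1} and Corollary \ref{cor} from a statement about plurisubharmonic functions, which is proved in Section \ref{s3}. Section \ref{s4} contains the counterexample, and Section \ref{s5} the proof of Theorem \ref{main3}.


\section{Proof of Theorem \ref{main1}}\label{s2}

\subsection{Preliminaries}
We assume that $n\ge2$ and $0<\kappa\le1$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n$ and $\kappa$. We write $z=x+iy$ for points of $\CC^n$ and abbreviate ``plurisubharmonic'' to ``psh''.

On $X=\RR^n\setminus\{0\}$ we use the coordinates $(\rho,\theta)$, where $x=e^\rho\theta$ and $|\theta|=1$. Put
$$
\dist_X(x,x')=|\rho-\rho'|+\angle(\theta,\theta'),\qquad
[x,x']=\rho'-\rho-\kappa^{-1}\angle(\theta,\theta'),
$$
and let $B_X(x,R)$ be the closed ball for $\dist_X$. The bracket is $\kappa^{-1}$-Lipschitz in each variable, and $[x,x'']\ge[x,x']+[x',x'']$. We say that $x$ {\it precedes} $x'$ if $[x,x']\ge0$. A function on $X$ is called {\it increasing} if it respects this order. For such a function $g$,
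\begin{equation}\label{sandwich}
\osc_{B_X(x,R)}g\le g(x^+)-g(x^-)\qquad\text{if }\ [x^-,x]\ge R/\kappa,\ \ [x,x^+]\ge R/\kappa .
\end{equation}

A {\it chain} is a finite sequence of radial segments $[a_i,b_i]\times\{\theta_i\}$ such that $(b_i,\theta_i)$ precedes $(a_{i+1},\theta_{i+1})$. For a Borel function $w\ge0$ on $X$ let
$$
\|w\|=\sup\sum_i\int_{a_i}^{b_i}w(\rho,\theta_i)\,d\rho ,
$$
the supremum being over all chains, and let $\|w\|_N=\|w1_{\{\rho\ge N\}}\|$. Denote by $g_w(x)$ the same supremum over the chains whose last point precedes $x$. If $\|w\|<\infty$, then $g_w$ is increasing, $0\le g_w\le\|w\|$, and
\begin{equation}\label{incr}
g_w(b,\theta)-g_w(a,\theta)\ge\int_a^bw(\rho,\theta)\,d\rho,\qquad a<b .
\end{equation}

For a weight $\omega$ on $\RR^n$ put $\omega^\flat(x)=\omega(x)/|x|$ if $|x|\ge1$, and $\omega^\flat(x)=0$ otherwise. Outside the unit ball we have $\omega^\flat d\rho=\omega\,r^{-2}dr$ on radial segments.

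\begin{lemma}\label{tails}
If $\|w\|<\infty$, then $\|w\|_N\to0$ as $N\to\infty$. If $\omega\ge0$ is continuous and satisfies \eqref{J}, then $\|\omega^\flat\|<\infty$.
\end{lemma}

\begin{proof}
Suppose that $\|w\|_N\not\to0$. Then there is a sequence of chains in $\{\rho\ge0\}$, with integrals bounded from below, each of which starts at least $\pi/\kappa$ units of $\rho$ above the end of the previous one. Any finite number of them form a chain, so $\|w\|=\infty$. Moreover, all of them lie on one $\kappa$-curve. Hence \eqref{J} forces $\|\omega^\flat\|_N\to0$, and then $\|\omega^\flat\|<\infty$ because $\omega$ is locally bounded.
\end{proof}

\subsection{The associated plurisubharmonic problem}
The core of the paper is the following statement. Note that $A$ does not depend on the Lipschitz constant.

\begin{proposition}\label{psh}
There is $A=A(n,\kappa)$ with the following property. For every $\mathsf L\ge1$ there is $\delta_0>0$ such that if $\omega\ge0$ is $\mathsf L$-Lipschitz, vanishes on the unit ball and satisfies $\|\omega^\flat\|\le\delta_0$, then there is a psh function $u$ on $\CC^n$, finite and continuous outside the origin, with
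$$
u(x+iy)\le A|y|-\omega(x).
$$
\end{proposition}

We postpone the proof to Section \ref{s3} and show that {\it every Lipschitz weight with $\|\omega^\flat\|<\infty$ is admissible}. Given $\sigma>0$, put
$$
\omega_N(x)=\frac A\sigma\Big(\omega(x)+\sqrt{1+|x|}\Big)\min\big(1,(\log|x|-N)_+\big).
$$
The Lipschitz constants of $\omega_N$, $N\ge0$, are uniformly bounded, and $\|\omega_N^\flat\|\to0$ by Lemma \ref{tails}. We apply Proposition \ref{psh} to $\omega_N$ with $N$ large and multiply the result by $\sigma/A$. This gives a psh function $u$ with
$$
u(z)\le\sigma|y|-\omega(x)-\sqrt{1+|x|}+\mathrm{const}.
$$
By H\"ormander's theorem \cite[Theorem 4.4.4]{H1}, if $u$ is psh and $e^{-2u}$ is integrable near some point, there is an entire $f\not\equiv0$ with $\int_{\CC^n}|f|^2e^{-2u}(1+|z|^2)^{-3n}<\infty$. The mean value inequality on unit balls yields
$$
|f(z)|\le \mathrm{const}\,(1+|z|)^{3n}\exp\big(\sigma|y|-\omega(x)-\sqrt{1+|x|}\big).
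$$
By the Paley--Wiener--Schwartz theorem, a small multiple of $f$ is the Fourier transform of the required function $\varphi$. Together with Lemma \ref{tails}, this proves Theorem \ref{main1} for Lipschitz weights.

\subsection{A maximal function}
Let $g\ge0$ be bounded and increasing on $X$. Put
$$
m_g(x,R)=R^{-2}\osc_{B_X(x,R)}g,\qquad 0<R\le1,
$$
$$
Tg(x)=\sup_{x'\in X,\ 0<R\le1}\ \min\big(1,m_g(x',R)\big)^{5/4}\,\big(2R-\dist_X(x,x')\big)_+ .
$$
Then $Tg$ is $1$-Lipschitz for $\dist_X$, $0\le Tg\le2$, and
\begin{equation}\label{Tlow}
Tg\ge R\min(1,m_g(x,R))^{5/4}\qquad\text{on }B_X(x,R).
\end{equation}

\begin{lemma}\label{max}
There is $C_1=C_1(\kappa)\ge1$ such that $g_{Tg}(\rho,\theta)\le C_1\,g(\rho+C_1,\theta)$.
\end{lemma}

\begin{proof}
Take a chain whose last point precedes $(\rho,\theta)$. Prolong its first segment downwards and its last segment upwards indefinitely, and parametrize the result by the accumulated increment of $\rho$ along the segments. We get a map $\gamma:\RR\to X$ such that the chain corresponds to an interval $[0,\tau_0]$ and $[\gamma(\tau),\gamma(\tau')]\ge\tau'-\tau$ for $\tau\le\tau'$. Let $\nu$ be the Stieltjes measure of the increasing function $g(\gamma(\min(\tau,\tau_0+3/\kappa)))$. Then $\nu(\RR)\le g(\rho+3/\kappa,\theta)$.

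Write $J(\tau,R)=[\tau-3R/\kappa,\tau+3R/\kappa]$. If $\tau\in[0,\tau_0]$ and $\dist_X(\gamma(\tau),x')<2R\le2$, then $B_X(x',R)\subset B_X(\gamma(\tau),3R)$, and $R^2m_g(x',R)\le\nu(J(\tau,R))$ by \eqref{sandwich}. Therefore
$$
Tg(\gamma(\tau))\le2\sum_{j\ge1}2^{-5(j-1)/4}h_j(\tau),\qquad
h_j(\tau)=\sup\{R\in[0,1]:\ \nu(J(\tau,R))\ge2^{-j}R^2\}.
$$
Fix $j$ and apply the Vitali covering lemma to the intervals $J(\tau,R)$, $R>0$, with $\nu(J(\tau,R))\ge2^{-j}R^2$. We obtain disjoint intervals $J_i=J(\tau_i,R_i)$ from this family such that each $J(\tau,R)$ in the family lies in some $5J_i$ with $R\le2R_i$. Thus $h_j\le\sum_i2R_i1_{5J_i}$, and
$$
\int h_j\le C\sum_iR_i^2\le C2^j\nu(\RR).
$$
It remains to sum over $j$.
\end{proof}

\subsection{Reduction of the case of entire functions to the Lipschitz case}
The next lemma completes the proof of Theorem \ref{main1}. In one variable a statement of this kind can be found in \cite{Ko}.

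\begin{lemma}\label{majorant}
Let $G$ be entire of exponential type, and let $\omega=\log^+|G|$ satisfy \eqref{J}. Then $\omega$ has a Lipschitz majorant $\omega_1$ with $\|\omega_1^\flat\|<\infty$.
\end{lemma}

\begin{proof}
We may assume that $|G(z)|\le e^{\tau|z|}$ with $\tau>0$. In this proof constants may depend on $G$. For a unit vector $\theta$ the function $\zeta\mapsto G(\zeta\theta)$ has a finite logarithmic integral. Hence (see \cite[Chapter III]{Ko})
$$
\log|G(\zeta\theta)|\le\tau|\im\zeta|+\frac1\pi\int_\RR\frac{|\im\zeta|\,\omega(t\theta)}{|\zeta-t|^2}\,dt .
$$
Let $x=r\theta$ with $r=|x|$ and $\omega(x)>0$, and put $R=\omega(x)/(2\tau)$. Averaging over the disc $|\zeta-r|<R$, we get
\begin{equation}\label{cart}
2\tau R\le\tau R+CR\int_\RR\frac{\omega(t\theta)\,dt}{(t-r)^2+R^2}.
\end{equation}
So the last integral is at least $c$. On the other hand, by Lemma \ref{tails},
$$
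\int_\RR\frac{\omega(t\theta)\,dt}{t^2+r^2}\le\frac{C_N}{r^2}+2\|\omega^\flat\|_N
$$
tends to $0$ as $r\to\infty$, uniformly in $\theta$. Consequently, for large $r$ we have $R<r/4$, and the part of the integral in \eqref{cart} over $|t-r|\le r/4$ is at least $c$.

Let $g=g_{\omega^\flat}$. A dyadic decomposition and \eqref{incr} give
$$
c\le\sum_{j\ge0,\ 2^jR\le r/2}m_g(x,2^{j+1}R/r).
$$
So $m_g(x,2^{j+1}R/r)\ge c2^{-j/2}$ for one of these $j$, and $Tg(x)\ge cR/r$ by \eqref{Tlow}. Thus $\omega_1(x)=C(1+|x|\,Tg(x))$ is a majorant of $\omega$. It is Lipschitz on $\RR^n$, since $Tg$ is bounded and Lipschitz on $X$, and $\|\omega_1^\flat\|<\infty$ by Lemma \ref{max}.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}
Assume (i). Take $\varphi$ for the weight $\omega\circ\Phi$ and a point $a\in\RR^n$ with $\hat\varphi(a)\ne0$. The function $\zeta\mapsto\hat\varphi(a+\zeta e_1)$ is nonzero, of exponential type and bounded on $\RR$, so its logarithmic integral converges. Since $\omega\circ\Phi$ is Lipschitz, (ii) follows.

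Assume (ii), and let $r\theta(r)$ be a $1$-curve. Define $O(r)\in SO(n)$ by $O(1)e_1=\theta(1)$ and $O'=(\theta'\theta^T-\theta\theta'^T)O$, and put $O(r)=O(1)$ for $r<1$. Then $O(r)e_1=\theta(r)$ and $\|O'(r)\|\le1/r$. The map $\Psi(x)=O(|x|)x$ is therefore bi-Lipschitz, and $\Psi(re_1)=r\theta(r)$. Applying (ii) to $\Phi\circ\Psi$, we see that $\omega\circ\Phi$ satisfies \eqref{J} with $\kappa=1$. Now use Theorem \ref{main1}. \qed


\section{Proof of Proposition \ref{psh}}\label{s3}

We construct two psh functions and glue them together. The first one is defined where the line $x+\RR y$ is almost radial and $y$ is not too small. It carries the information contained in $\|\omega^\flat\|$. The second one is defined in a wide cone around $\RR^n$ and is built from explicit barriers.

The parameters are chosen in the order
$$
\vep,\quad Q,\quad \vep',\quad\lambda,\quad M,\quad\delta_0 .
$$
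The first four depend only on $n$ and $\kappa$, while $M=800\,\mathsf L/\lambda^2$. We put $\delta=M\delta_0$. Since $\delta_0$ is chosen last, $\delta$ is as small as we wish. The constants $c,C$ depend on none of these parameters.

\subsection{Choice of the increasing function}

\begin{lemma}\label{fix}
There are $c_0=c_0(\kappa)>0$ and a continuous increasing function $g$ on $X$ with $0\le g\le2\delta$ such that
\begin{equation}\label{gomega}
g(b,\theta)-g(a,\theta)\ge M\int_a^b\omega^\flat(\rho,\theta)\,d\rho,\qquad a<b,
\end{equation}
and, with $m=m_g$,
\begin{equation}\label{reg}
m(x,r)\ge c_0\,\frac Rr\,\min\big(1,m(x,R)\big)^{5/4},\qquad 0<r\le R\le1 .
\end{equation}
\end{lemma}

\begin{proof}
The function $w_0=M\omega^\flat$ is Lipschitz on $X$ and vanishes for $\rho\le0$, so $g_{w_0}\le\delta\min(1,e^\rho)$. Let
$$
\mathcal K=\{w\ge0:\ \Lip_X w\le\Lip_Xw_0+1,\ \ g_w\le2\delta\min(1,e^\rho)\}.
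$$
Since $g_w(x)$ is a supremum of continuous linear functionals of $w$, this set is convex and closed for locally uniform convergence. Its elements are uniformly bounded, so it is compact.

If $g_w$ and $g_{w'}$ are both at most $B e^\rho$, then splitting a chain at the level $-N$ gives
$$
|g_w(\rho,\theta)-g_{w'}(\rho,\theta)|\le Be^{-N}+(\rho+N)_+\sup_{-N\le\rho'\le\rho}|w-w'|(\rho',\theta') ,
$$
the supremum being also over $\theta'$. Hence $w\mapsto g_w$ is continuous on $\mathcal K$. Taking for $w'$ small rotations and dilations of $w$, we also see that $g_w$ is a continuous function. The map $g\mapsto Tg$ is continuous for locally uniform convergence, because the terms with $R\le R_0$ in its definition do not exceed $2R_0$.

Put $c_0=(2C_1e^{C_1})^{-1}$. By Lemma \ref{max}, the continuous map $w\mapsto w_0+c_0Tg_w$ sends $\mathcal K$ into itself. By the Schauder--Tychonoff theorem it has a fixed point $w$. Let $g=g_w$. Then \eqref{gomega} follows from \eqref{incr}. To get \eqref{reg}, apply \eqref{incr} to the radial diameter of $B_X(x,r)$ and use $w\ge c_0Tg$ together with \eqref{Tlow}.
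\end{proof}

Let $b_k$ be the oscillation of $g$ on $\{|\rho-k|\le3\}$. It is at most $g(k+C,\theta)-g(k-C,\theta)$ for any fixed $\theta$, so $\sum_{k\in\Z} b_k\le C\delta$. Put
$$
b(r)=\frac{\delta}{\cosh\log r}+\sum_{k\in\Z}\frac{b_k}{\cosh(\log r-k)} .
$$
Then $0<b\le C\delta$, $\ r|b'|+r^2|b''|\le Cb$ and $\sum_kb(e^k)\le C\delta$. From now on $b$ stands for $b(|z|)$.

\subsection{Poisson extension along lines}
For $y\ne0$ write $\eta=|y|$ and $\hat y=y/\eta$, and let $d(z)$ be the distance from the origin to the real line $x+\RR y$. The {\it leaf} through $z$ is the half-plane $\{x+\zeta\hat y:\im\zeta>0\}$. We use the notation
$$
\LL F(z;v)=\Delta_\zeta F(z+\zeta v)\big|_{\zeta=0},\qquad \Delta_\ell F(z)=\LL F(z;\hat y),
$$
so that $\LL$ is four times the Levi form and $\Delta_\ell$ is the Laplacian along the leaf. Writing $v=v_\parallel\hat y+v_\perp$ with $v_\parallel=\hat y\cdot v$, we have
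\begin{equation}\label{levi}
\LL|y|(z;v)=|v_\perp|^2/\eta .
\end{equation}

Let $\NN=\{z:\ y\ne0,\ d(z)<\kappa|z|/100\}$. Suppose that $z\in\NN$ and $\eta\le|x|/2$. Choose $e=\pm\hat y$ so that $e\cdot x>0$, and put $q(t)=g(x+te)$ for $|t|\le|x|/2$. For these $t$ the angle between $e$ and $x+te$ is less than $\kappa/20$. Hence $q$ increases, and $[x-te,x]$ and $[x,x+te]$ are at least $ct/|x|$ for $t>0$. Using \eqref{sandwich}, we get a constant $c_1\in(0,1)$ such that for $0<t\le|x|/2$
\begin{equation}\label{compare}
\osc_{B_X(x,c_1t/|x|)}g\le q(t)-q(-t)\le\osc_{B_X(x,4t/|x|)}g,\qquad q(t)-q(-t)\le Cb .
\end{equation}

Fix a smooth even function $\chi$, $0\le\chi\le1$, equal to $1$ on $[-\frac14,\frac14]$ and supported in $(-\frac12,\frac12)$. On $\NN$ define
$$
U(z)=|z|\,b+\int k(z,t)\,dq(t),\qquad
k(z,t)=\chi\Big(\frac{\eta}{|x|}\Big)\chi\Big(\frac t{|x|}\Big)\frac{\eta\,|x+te|^2}{t^2+\eta^2},
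$$
where the integral is zero for $\eta\ge|x|/2$. Put $s=U/\eta$. Clearly,
\begin{equation}\label{sbound}
b\,|z|/\eta\le s\le Cb\,|z|^2/\eta^2 .
\end{equation}

\begin{lemma}\label{U}
The function $U$ is locally Lipschitz on $\NN$ and smooth along the leaves. Moreover:

{\rm (a)} $|\nabla U|\le Cs$ almost everywhere;

{\rm (b)} $|\Delta_\ell U|\le Cb/|z|$;

{\rm (c)} if $\eta\le|x|/4$, then $m(x,c_1\eta/|x|)\le Cs$;

{\rm (d)} there is $c_2>0$ such that if $s\le c_2$ and $\eta\le c_2|z|$, then $-\eta\,\partial_\eta s\ge cs^{5/4}$, the derivative being taken with $x$ and $\hat y$ fixed.
\end{lemma}

\begin{proof}
The term $|z|b$ has gradient $O(b)$ and second derivatives $O(b/|z|)$. So in (a) and (b) we only have to consider $U_0=\int k\,dq$.

(a) Averaging $g$ over small rotations and dilations, we approximate it locally uniformly by smooth increasing functions. Since $U_0=-\int\partial_tk\cdot g(x+te)\,dt$, it suffices to prove the estimate for smooth $g$. At the point $x+te$ the derivative of $g$ is nonnegative in all directions $e+v$ with $|v|\le c\kappa$. Therefore
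$$
|\nabla g(x+te)|\le Cq'(t).
$$
The $z$-gradient of $x+te$ is $O(1+|t|/\eta)$. Differentiating $U_0$ and integrating by parts once, we obtain
$$
|\nabla U_0|\le C\int\Big(|\nabla_zk|+\Big(1+\frac{|t|}\eta\Big)|\partial_tk|\Big)\,dq(t).
$$
The terms of the integrand in which no cut-off is differentiated are $O(k/\eta)$. The other terms live where $|t|+\eta\ge|x|/4$. There $\eta|x+te|^2/(t^2+\eta^2)\le C\eta$, so they are $O(1)$. By \eqref{compare} and \eqref{sbound}, $|\nabla U_0|\le C(U_0/\eta+b)\le Cs$.

(b) Write the points of a leaf as $p+(\xi\pm i\eta)e$, where $p\perp e$. On this leaf
$$
U_0=\int\chi\Big(\frac{\eta}{|x|}\Big)\chi\Big(\frac{t-\xi}{|x|}\Big)\frac{\eta}{(t-\xi)^2+\eta^2}\,|p+te|^2\,d_tg(p+te),
$$
and the measure does not depend on $(\xi,\eta)$. The Poisson kernel is harmonic. Where the cut-offs are not locally constant, this kernel is $O(|x|^{-1})$ and its gradient is $O(|x|^{-2})$. So the Laplacian of the integrand is $O(1/|x|)$, and (b) follows from \eqref{compare}.

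(c), (d) For $\eta\le|x|/4$ we have
$$
s=\frac{|z|b}\eta+\int\chi\Big(\frac t{|x|}\Big)\frac{|x+te|^2}{t^2+\eta^2}\,dq(t).
$$
Put $r=c_1\eta/|x|$. Keeping only $|t|\le\eta$ and using \eqref{compare}, we get (c). In the same way, for $\eta\le c_2|z|$ with $c_2$ small,
\begin{equation}\label{ds}
-\eta\,\partial_\eta s\ge c\big(|z|b/\eta+m(x,r)\big).
\end{equation}
If $s\le c_2$ and $c_2$ is small, then $m(x,r)<c_0$ by (c). Now \eqref{reg} shows that
$$
m(x,R)\le C\big(m(x,r)\,r/R\big)^{4/5},\qquad r\le R\le1 .
$$
By a dyadic decomposition and \eqref{compare},
$$
s\le\frac{|z|b}\eta+Cb+C\sum_{j\ge2,\ 2^j\eta\le|x|}m\big(x,2^j\eta/|x|\big)\le C\frac{|z|b}\eta+Cm(x,r)^{4/5}.
$$
Since $|z|b/\eta\le s\le1$, this and \eqref{ds} give (d).
\end{proof}

\subsection{The first plurisubharmonic function}
Let $\psi(s)=s-s^{5/4}$ and $F=\eta\,\psi(s)$. By Lemma \ref{U}(a), $|\nabla s|\le Cs/\eta$, and $|\nabla F|\le Cs$ where $s\le c_2$. We may assume that $c_2$ is so small that $0\le\psi'\le1$ on $[0,c_2]$. Along a leaf,
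$$
\Delta_\ell F=\psi'(s)\Delta_\ell U+\psi''(s)\,\eta\,|\nabla_\ell s|^2,\qquad \psi''(s)=-\tfrac5{16}s^{-3/4}.
$$
It follows that
\begin{equation}\label{gain}
\Delta_\ell F\le-c\,\frac{s^{7/4}}\eta+C\frac b{|z|}\qquad\text{on }\{z\in\NN:\ s\le c_2\}.
\end{equation}
Indeed, for $\eta\le c_2|z|$ we use parts (b) and (d) of Lemma \ref{U}. For $\eta>c_2|z|$ we have $s^{7/4}/\eta\le Cb/|z|$ by \eqref{sbound}, and (b) is enough.

The function $|\im\sqrt{z\cdot z}|$, where $z\cdot z=\sum z_j^2$, is psh, because $|\im\sqrt\zeta|$ is subharmonic in $\CC$. For $y\ne0$ define $\alpha(z)$ by
$$
|\im\sqrt{z\cdot z}|=(1-\alpha(z))|y| .
$$
From $|z\cdot z|^2=|z|^4-4d(z)^2|y|^2$ we get $1-(1-\alpha)^2=2d(z)^2/(|z|^2+|z\cdot z|)$. Hence
\begin{equation}\label{alpha}
\frac{d(z)^2}{2|z|^2}\le\alpha(z)\le\frac{2d(z)^2}{|z|^2}.
\end{equation}
Let $\vep\le10^{-6}\kappa^2$, so that $\{\alpha\le4\vep\}\subset\NN$, and put
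$$
D_1^+=\{z\in\NN:\ \alpha<4\vep,\ s<4\vep\}.
$$
If $z\in D_1^+$, the ball $|z'-z|\le c_3|y|$ with $c_3=\kappa/1000$ lies in $\NN$. On this ball $s$, $\eta$ and $b/|z|$ are comparable with their values at $z$. We regularize $F$ by an infimal convolution (cf.\ \cite{LL}):
$$
\widetilde F(z)=\min_{|z'-z|\le c_3|y|}\Big(F(z')+\frac{|z-z'|^2}{|y|}\Big),\qquad z\in D_1^+ .
$$
This function is continuous. Since $|\nabla F|\le Cs$, every minimizer satisfies $|z-z'|\le Cs\eta$, and $F-Cs^2\eta\le\widetilde F\le F$. If $\vep$ is small, the minimizers are therefore interior, and
\begin{equation}\label{Ft}
\tfrac34s\,|y|\le\widetilde F\le s\,|y| .
\end{equation}

To absorb the last term in \eqref{gain} we use
$$
\Xi(z)=C_2\sum_{k\in\Z}b(e^k)\Big(\sqrt{e^{2k}+|y|^2}-e^k\Big).
$$
This is a convex function of $y$, smooth for $y\ne0$, and $0\le\Xi\le CC_2\delta|y|$. The term with $e^k$ comparable to $|z|$ shows that $\LL\Xi(z;v)\ge cC_2b|v|^2/|z|$.

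\begin{lemma}\label{fine}
If $\vep$ is small and $A_1$, $C_2$ are large, depending only on $n$ and $\kappa$, then $A_1|y|+\Xi-\widetilde F$ is psh on $D_1^+$.
\end{lemma}

\begin{proof}
Fix $z_0\in D_1^+$ and a corresponding minimizer $z_0'$. Below, $s$, $\eta$, $b$, $v_\parallel$ and $v_\perp$ refer to $z_0$. We have $|\hat y_0'-\hat y_0|\le Cs$. The affine holomorphic map
$$
\Pi(z)=z_0'+\big(\hat y_0\cdot(z-z_0)\big)\hat y_0'
$$
sends a neighbourhood of $z_0$ into the leaf through $z_0'$. Hence the function
$$
h(z)=F(\Pi(z))+|z-\Pi(z)|^2/|y|
$$
is smooth near $z_0$. It satisfies $h\ge\widetilde F$ there, with equality at $z_0$.

The map $f(z)=z-\Pi(z)$ has $|f(z_0)|\le Cs\eta$ and $|f'v|=|v-v_\parallel\hat y_0'|\le|v_\perp|+Cs|v_\parallel|$. Thus at $z_0$
$$
\LL\frac{|f|^2}{|y|}\le C\Big(\frac{|f'v|^2}\eta+\frac{|f|^2|v|^2}{\eta^3}\Big)\le\frac C\eta\big(|v_\perp|^2+s^2|v_\parallel|^2\big).
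$$
Also $\LL(F\circ\Pi)(z_0;v)=\Delta_\ell F(z_0')|v_\parallel|^2$. By \eqref{gain},
$$
\LL h(z_0;v)\le C\frac{|v_\perp|^2}\eta+\big(Cs^2-cs^{7/4}\big)\frac{|v_\parallel|^2}\eta+C\frac{b}{|z_0|}|v|^2 .
$$
The middle term is nonpositive if $\vep$ is small. By \eqref{levi}, $\LL(A_1|y|+\Xi-h)\ge0$ at $z_0$ when $A_1$ and $C_2$ are large.

So at each point the continuous function $A_1|y|+\Xi-\widetilde F$ is touched from below by a smooth function whose Levi form at that point is nonnegative. On every complex line it then has a nonnegative upper generalized Laplacian, and it is subharmonic by the Blaschke--Privalov criterion.
\end{proof}

Adding $|\im\sqrt{z\cdot z}|$, we obtain a psh function on $D_1^+$:
\begin{equation}\label{u1}
u_1=(A_1+1-\alpha)|y|+\Xi-\widetilde F .
\end{equation}

\subsection{The second plurisubharmonic function}
Put $Q=\sqrt{8/\vep}$ and $D_2^+=\{|y|<2Q|x|\}$.

\begin{lemma}\label{Psi}
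There is a continuous function $\Psi$ on $D_2^+$ such that $0\le\Psi\le C_Q|y|$ and $\LL\Psi(z;v)\ge c_Q|v|^2/|x|$ in the sense of distributions.
\end{lemma}

\begin{proof}
Let $E(z)=|x|\,\beta(|y|/|x|)$, where $\beta(t)=e^{t^2}-1$. This function is smooth for $x\ne0$ and homogeneous of degree one. At $y=0$ we have $\LL E=2|v|^2/|x|$. For $y\neq0$ and $t=|y|/|x|$, the second derivative of $E$ in $y$ along $\hat y$ is $\beta''(t)/|x|$. The second derivative in $x$ along any unit vector is at least $-t\beta'(t)/|x|$. Hence
$$
\Delta_\ell E\ge(\beta''-t\beta')/|x|\ge2/|x| .
$$
By \eqref{levi} and the compactness of $\{|x|=1,\ |y|\le2Q\}$, we can take $\Psi=E+A_Q|y|$ with $A_Q$ large.
\end{proof}

Fix $\vep'>0$ with $\vep'\Psi\le\vep|y|/8$. Our barrier is
$$
\Theta(z)=2\sum_{j=1}^n\re\,(1+|y_j|-ix_j)^{2/3}.
$$
As a function of $z_j$, the difference $|y_j|-\re(1+|y_j|-ix_j)^{2/3}$ is harmonic off the real axis, is even in $y_j$, and has a positive normal derivative on the axis. Therefore $2\sum|y_j|-\Theta$ is psh. Also, $\Theta$ is Lipschitz and
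\begin{equation}\label{Theta}
\Theta(z)\ge(1+|x|^2)^{1/3},\qquad\Theta(iy)\le C(1+|y|).
\end{equation}

Let $\lambda>0$ be small. Call a pair $(a,H)\in X\times(0,\infty)$ a {\it cover} if
$$
\omega(x)\le H\Big(1+\frac{\lambda^2|x-a|^2}{H^2}\Big)^{1/3}+\lambda\frac{|x-a|^2}{|a|}\qquad\text{for all }x\in\RR^n .
$$
Define
$$
V(z)=\inf\Big\{H\,\Theta\Big(\frac{\lambda(z-a)}H\Big)+\lambda\frac{|x-a|^2}{|a|}:\ (a,H)\text{ is a cover}\Big\}.
$$
By \eqref{Theta}, $V(z)\ge\omega(x)$.

The function $\omega^\flat$ is $C\mathsf L$-Lipschitz on $X$ and $\|\omega^\flat\|\le\delta_0$, so $\sup\omega^\flat\le C\sqrt{\mathsf L\delta_0}$. We take $\delta_0$ so small that
\begin{equation}\label{small}
\omega(x)\le\lambda|x|/110 .
\end{equation}
Then $(a,\lambda|a|)$ is a cover for every $a\in X$, because $|x|\le2|a|+|x-a|^2/|a|$. Taking $a=x$, we get $V\le C_Q\lambda|x|$ on $D_2^+$.

Consider a small ball centred at $z_0\in D_2^+$. On this ball the infimum may be restricted to the covers with $|x_0-a|^2\le C_Q|x_0||a|$, and these satisfy $|a|\ge c_Q|x_0|$. The corresponding functions are uniformly Lipschitz on the ball, so $V$ is continuous. If $\lambda$ is small in terms of $Q$ and $\vep'$, then for each such cover $\vep'\Psi-\lambda|x-a|^2/|a|$ is psh on the ball, by Lemma \ref{Psi}. Consequently,
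$$
u_2=(A_1+1-\vep)|y|+\Xi+\vep'\Psi+2\lambda\sum_j|y_j|-V
$$
is continuous and is locally a supremum of psh functions. So it is psh on $D_2^+$. We also require that $2\lambda\sqrt n\le\vep/8$. Then
\begin{equation}\label{u2}
(A_1+1-\vep)|y|+\Xi-V\le u_2\le\big(A_1+1-\tfrac34\vep\big)|y|+\Xi-\omega(x).
\end{equation}

The next lemma connects the two constructions.

\begin{lemma}\label{cover}
If $\vep$ is small, depending only on $n$ and $\kappa$, then $(x,\lambda|y|)$ is a cover for every $z\in D_1^+$ with $x\neq0$. In particular, $\omega(x)\le\lambda|y|$ and $V(z)\le C\lambda|y|$.
\end{lemma}

\begin{proof}
Let $x'\in\RR^n$ and $R=|x'-x|$. We must show that
$$
\omega(x')\le\lambda\eta(1+R^2/\eta^2)^{1/3}+\lambda R^2/|x| .
$$
If $R\ge|x|/10$, then \eqref{small} gives $\omega(x')\le\lambda R^2/|x|$. If $R<|x|/10\le\eta$, it gives $\omega(x')\le\lambda\eta$.

In the remaining case $R_1=\max(R,\eta)<|x|/10$. Suppose that $\omega(x')>h$, where $h=\lambda\eta^{1/3}R_1^{2/3}$. Then $\omega\ge h/2$ on the radial segment of length $h/\mathsf L\le R_1$ centred at $x'$. This segment lies in $B_X(x,R_2)$, where $R_2=10R_1/|x|$. By \eqref{gomega} and the choice of $M$,
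$$
m(x,R_2)\ge\frac1{R_2^2}\cdot\frac{Mh^2}{8\mathsf L|x|^2}=\Big(\frac\eta{R_1}\Big)^{2/3}.
$$
Now \eqref{reg} gives
$$
m(x,c_1\eta/|x|)\ge c_0\,\frac{R_1}\eta\Big(\frac\eta{R_1}\Big)^{5/6}\ge c_0 .
$$
By Lemma \ref{U}(c), $s\ge c$, which contradicts $s<4\vep$ if $\vep$ is small. So $\omega(x')\le h$, and the pair is a cover. The last assertion follows by taking $x'=x$ and from \eqref{Theta}.
\end{proof}

We take $\lambda$ so small that the lemma gives $V\le\vep|y|$ on $D_1^+\cap D_2^+$.

\subsection{Gluing}
Put
$$
D_1=\{z\in\NN:\ \alpha<3\vep,\ s<3\vep\},\qquad D_2=\{|y|<Q|x|\}.
$$

Let $z\ne0$ lie outside $D_2$. Then $d(z)\le|x|\le|z|/Q$, so $\alpha\le\vep/4$ by \eqref{alpha}. Also $s\le C\delta\le\vep/4$ by \eqref{sbound}, if $\delta$ is small. Thus $D_1\cup D_2=\CC^n\setminus\{0\}$. On $\partial D_2\setminus\{0\}$ we get from \eqref{Ft}, \eqref{u1} and \eqref{u2} that
$$
u_1\ge\big(A_1+1-\tfrac12\vep\big)|y|+\Xi>u_2 .
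$$

Now let $z\in\partial D_1\setminus\{0\}$. By \eqref{sbound}, $y\ne0$. So $z\in D_1^+\cap D_2$ and $\max(\alpha,s)=3\vep$. By \eqref{Ft}, \eqref{u2} and Lemma \ref{cover},
$$
u_1\le\big(A_1+1-\tfrac94\vep\big)|y|+\Xi<(A_1+1-2\vep)|y|+\Xi\le u_2 .
$$

It follows that the function
$$
u=\max(u_1,u_2)\ \text{ on }D_1\cap D_2,\qquad u=u_1\ \text{ on }D_1\setminus D_2,\qquad u=u_2\ \text{ on }D_2\setminus D_1
$$
is continuous and psh on $\CC^n\setminus\{0\}$. For small $\delta$ we have $\Xi\le|y|$. On $D_1$ we have $\omega(x)\le|y|$ by Lemma \ref{cover}. Hence \eqref{u1} and \eqref{u2} give
$$
u(z)\le(A_1+3)|y|-\omega(x).
$$
In particular $u$ is bounded above near the origin. It therefore extends to a psh function on $\CC^n$, with the same bound. This proves Proposition \ref{psh}, and with it Theorem \ref{main1}. \qed


\section{Proof of Theorem \ref{main2}}\label{s4}

The weight is concentrated near slightly bent radial segments. They are bent enough to escape every line, but not enough to escape a plurisubharmonic function.

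\subsection{The weight}
Put $R_k=10^{4k}$, $h_k=1/k$ and $a_k=h_k^{2/3}$. Let $E_k$ be a set of equally spaced unit vectors in $\RR^2$ with angular step between $a_k/2$ and $a_k$. For $e\in E_k$ let $e^\perp$ be its rotation by $\pi/2$, and let
$$
\Gamma_{k,e}=\{te+a_kt^2e^\perp:\ 1\le t\le3\}.
$$
With a large $k_0$, define
$$
\omega_k(x)=R_k\max_{e\in E_k}\big(2h_k-\dist(x/R_k,\Gamma_{k,e})\big)_+,\qquad\omega=\sum_{k\ge k_0}\omega_k .
$$
The function $\omega_k$ is supported in $R_k/2\le|x|\le4R_k$. So $\omega$ is $1$-Lipschitz.

Let a line make an angle $\vartheta\in[0,\pi/2]$ with $\RR e$. Since $\Gamma_{k,e}$ has curvature comparable to $a_k$, the part of the line within distance $2h_k$ of this arc has length $O(\sqrt{h_k/a_k})$. If $\vartheta\ge20a_k$, the length is $O(h_k/\vartheta)$. Summing over $e\in E_k$, we get a total length
$$
O\Big(\sqrt{h_k/a_k}+\frac{h_k}{a_k}\log\frac1{a_k}\Big)=O(h_k^{1/6}).
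$$
Hence $\int_\ell\omega_k(1+|x|^2)^{-1}ds\le Ck^{-7/6}$ for every line $\ell$, and the sum over $k$ converges.

\subsection{Absence of multipliers}
Suppose that $f\not\equiv0$ is of exponential type and $|f|\le e^{-\omega}$ on $\RR^2$. Then $\log|f(z)|\le\sigma|y|$ for some $\sigma$. With $d(z)$ as in Section \ref{s3}, put
$$
\tau_k=\sup\Big\{\frac{\log|f(z)|}{|y|}:\ y\ne0,\ |z|\le R_k,\ d(z)\le a_kR_k\Big\}.
$$
This sequence is increasing and bounded. We will show that for large $k$
\begin{equation}\label{step}
\tau_k\le\tau_{k+1}-\frac c{k\log k},
\end{equation}
which is impossible. Here constants may depend on $f$.

Write $h=h_k$, $a=a_k$, $\tau=\tau_{k+1}$ and $u(z)=R_k^{-1}\log|f(R_kz)|$. Put $\mu=h/\log(1/h)$ and note that $a^2=o(\mu)$. Since $a_{k+1}\ge a/2$,
\begin{equation}\label{known}
u(z)\le\tau|y|\qquad\text{if }\ y\ne0,\ \ |z|\le10^4,\ \ d(z)\le5000a .
\end{equation}
Fix a unit vector $e_0$ and a real vector $p\perp e_0$ with $|p|\le a$. Choose $e\in E_k$ with $|e-e_0|\le a$, and use the coordinates $z=z_1e+z_2e^\perp$. If
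$$
|z_1|\le5,\qquad y_1>0,\qquad|z_2|\le500a,\qquad|y_2|\le500ay_1,
$$
then $d(z)\le|x_2-x_1y_2/y_1|\le3000a$ and $|y|-y_1\le Ca^2$. For such $z$, \eqref{known} gives
\begin{equation}\label{box}
u(z)\le\tau y_1+Ca^2 .
\end{equation}

Consider the function
$$
v(\zeta,w)=u(\zeta,a\zeta^2+w)-\tau\im\zeta .
$$
First let $w\in[-h,h]$. Then $v(\cdot,w)$ is subharmonic in the half-disc $|\zeta-2|<1$, $\im\zeta>0$, and is at most $Ca^2$ there by \eqref{box}. On the diameter it is at most $-h$, by the definition of $\omega$. The two-constants theorem gives
$$
v(\zeta,w)\le-ch,\qquad\zeta\in\Delta=\{|\zeta-2-i/2|\le1/4\},\quad w\in[-h,h].
$$

Next fix $\zeta\in\Delta$. The function $v(\zeta,\cdot)$ is subharmonic in $|w|<100a$ and at most $Ca^2$ there, again by \eqref{box}. In this disc the harmonic measure of the slit $[-h,h]$ is at least $c/\log(1/h)$ at all points with $|w|\le50a$. So $v\le Ca^2-c\mu$ at these points. For large $k$ we conclude that
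$$
u(z)\le\tau y_1-c\mu,\qquad z_1\in\Delta,\quad|z_2|\le30a .
$$

Finally, let $z=p+\zeta e_0$ with $|\zeta|<4$. Then $z_1=\zeta+O(a^2)$ and $|z_2|\le5a$. The function $\tau\im\zeta-u(p+\zeta e_0)$ is superharmonic in the half-disc $|\zeta|<4$, $\im\zeta>0$, and it is nonnegative by \eqref{known}. By the last estimate it is at least $c\mu$ on the disc $|\zeta-2-i/2|\le1/8$. Comparing it with the harmonic measure of this disc, we get
$$
u(p+\zeta e_0)\le(\tau-c\mu)\im\zeta,\qquad|\zeta|\le1,\quad\im\zeta>0 .
$$
Every point in the definition of $\tau_k$ has the form $R_k(p+\zeta e_0)$ with such $p$, $e_0$ and $\zeta$. This proves \eqref{step}. \qed


\section{Invariant subspaces in several variables}\label{s5}

Here we prove Theorem \ref{main3}. We use two classical results on a nonzero compactly supported distribution $\mu$. The first is the theorem of supports \cite[Theorem 4.3.3]{H2}: if $H_\mu$ denotes the support function of $\conv\supp\mu$, then $H_{\mu*\nu}=H_\mu+H_\nu$. The second is the approximation theorem of Malgrange and H\"ormander \cite[Section 16.4]{H2}: if $\Omega$ is a convex domain and $f\in C^\infty(\Omega)$ is annihilated by every translate of $\mu$ supported in $\Omega$, then $f\in L_{\hat\mu}(\Omega)$.

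\subsection{An approximate identity of multipliers}
Let $\omega_1$ be the Lipschitz majorant of $\log^+|G|$ given by Lemma \ref{majorant}. It is admissible, so there are nonzero $\varphi_j\in C_0^\infty$, supported in $\{|t|\le1/j\}$, with $|\hat\varphi_j|\le e^{-\omega_1}$. Let $x_j$ be a maximum point of $|\hat\varphi_j|$ on $\RR^n$, and define $\nu_j$ by
$$
\hat\nu_j(z)=\hat\varphi_j(z+x_j)/\hat\varphi_j(x_j).
$$
Then $\supp\nu_j\subset\{|t|\le1/j\}$, and $|\hat\nu_j|\le1=\hat\nu_j(0)$ on $\RR^n$. By Bernstein's inequality $\hat\nu_j\to1$ pointwise on $\RR^n$. Since $\omega_1$ is Lipschitz, $G\hat\nu_j$ is bounded on $\RR^n$. Hence $G\hat\nu_j=\hat\mu_j$ for a compactly supported distribution $\mu_j$.

If $\hat\mu=G\hat\nu$ with $\nu\neq0$, then $\mu*\nu_j=\mu_j*\nu$. So the difference $H=H_\mu-H_\nu$ is the same for all such pairs. As $H_{\nu_j}\to0$, we have $H=\lim H_{\mu_j}$. Thus $H$ is the support function of a compact convex set $K$, and $K_j=\conv\supp\mu_j$ tends to $K$ in the Hausdorff metric. This proves the first assertion of the theorem.

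\subsection{Proof of Theorem \ref{main3}}
All translates of $\mu_j$ annihilate $\EE(G)$, because their Fourier transforms are multiples of $G$. If $\Omega$ contains a translate of $K$, then it contains a translate of $K_j$ for large $j$, and so $L_G(\Omega)\ne C^\infty(\Omega)$. The other half of (i) is the case of (ii) in which the local condition is void. The necessity in (ii) is obvious, so only the sufficiency remains.

Let $f$ satisfy the local condition, and let $\varphi$ be a distribution with compact support in $\Omega$ which annihilates $\EE(G)$. By the Hahn--Banach theorem it is enough to show that $\varphi(f)=0$. Choose a convex domain $\Omega'$ with $\supp\varphi\subset\Omega'\Subset\Omega$.

For large $j$, every translate of $\mu_j$ supported in $\Omega'$ annihilates $f$. Otherwise, along a subsequence, there are exceptional translates with $t_j+K_j\subset\Omega'$ and $t_j\to t$. Then $t+K\subset\Omega$, and $t_j+K_j$ eventually lies in a neighbourhood $O$ of $t+K$ with $f|_O\in L_G(O)$. This is a contradiction. By the approximation theorem,
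$$
f|_{\Omega'}\in L_{G\hat\nu_j}(\Omega')\qquad\text{for large }j .
$$

Next, $\varphi*\nu_j$ annihilates $\EE(G\hat\nu_j)$. Indeed, let $P(t)e^{i\lambda\cdot t}$ belong to this set. By the Leibniz rule there is a polynomial $P_1$ with
$$
P(-i\partial)(\hat\nu_jF)(\lambda)=P_1(-i\partial)F(\lambda)\qquad\text{for all entire }F .
$$
This functional vanishes on the multiples of $G$, so $P_1(t)e^{i\lambda\cdot t}\in\EE(G)$. Taking $F=\hat\varphi$, we get $(\varphi*\nu_j)(Pe^{i\lambda\cdot t})=\varphi(P_1e^{i\lambda\cdot t})=0$.

For large $j$ the support of $\varphi*\nu_j$ lies in $\Omega'$, and therefore $(\varphi*\nu_j)(f)=0$. Since $\hat\nu_j\to1$ boundedly on $\RR^n$, we have $(\varphi*\nu_j)(f)\to\varphi(f)$. Hence $\varphi(f)=0$. \qed


\end{document}
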